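\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\sH{\mathcal H}
\newcommand\sO{\mathcal O}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sI{\mathcal I}
\newcommand\sB{\mathcal B}
\newcommand\wt{\widetilde}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\res{res}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\im{im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Constr}[Thm]{Construction}
\newtheorem{Def}[Thm]{Definition}
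\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[All definite representations of a hyperbolic curve]{All definite determinantal representations of a hyperbolic plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every hyperbolic plane curve has a definite Hermitian determinantal representation, and even a real symmetric one. We find all definite Hermitian representations of an arbitrary hyperbolic plane curve, which may be singular, reducible and non-reduced. They correspond to tuples of unitary matrices together with one freely chosen module for each conjugate pair of non-real singular points. They form an irreducible real variety, whose dimension we compute. For reduced curves we determine which Jordan forms can be prescribed for the non-real members of the pencil, and we count the real symmetric representations. These fall into finitely many classes exactly when all non-real singularities are simple.
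\end{abstract}

\maketitle

\section{Introduction}

A real form $f(t,x,y)$ of degree $d$ with $f(1,0,0)=1$ is \textbf{hyperbolic} if $f(\,\cdot\,,x,y)$ has only real roots for all real $x$ and $y$. This is the case if
\begin{equation}\label{eq:rep}
f\;=\;\det(tI-xA-yB)
\end{equation}
with Hermitian $d\times d$ matrices $A$ and $B$. After a change of coordinates and a congruence, every definite Hermitian determinantal representation of a plane curve has this shape, so we simply call $(A,B)$ a \textbf{representation} of $f$. The representations of $f$ form a real algebraic set $\sH(f)$. Two of them are \textbf{equivalent} if they are conjugate under a unitary matrix.

The main theorem of Plaumann and Vinzant \cite[Thm.~4.6, Cor.~4.10]{PV} shows that $\sH(f)$ is non-empty for every hyperbolic $f$. The Helton--Vinnikov theorem \cite{HV}, which settled the Lax conjecture \cite{LPR}, provides a real symmetric element. For a smooth curve of genus $g$, all representations are known from the work of Dubrovin \cite{Dub} and Vinnikov \cite{Vin}. Their classes form a real torus of dimension $g$, and $2^g$ of them are real symmetric; see also \cite{PSV}.

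Less is known for singular curves. In \cite{PV} they are reached by a limit, which gives no control over the result. The constructions in \cite{HV,GKVW,Han,HK} produce particular representations. Kerner and Vinnikov \cite{KV}, extending Ball and Vinnikov \cite{BV}, translate determinantal representations of singular and non-reduced curves into sheaves without cohomology, and they find the local structure of a definite representation at the real points. We are not aware of a description of the sheaves that occur for definite representations, or of a formula for the dimension of $\sH(f)$. Recent work has concentrated on more variables, where strictly hyperbolic forms have spectrahedral cones \cite{KN} but a counterexample to the generalized Lax conjecture has been given \cite{OAI}.

We replace the existence theorem by a classification that needs no hypothesis on the curve. Let $f=f_1^{m_1}\cdots f_r^{m_r}$ be the factorization into irreducible forms, and let $g_i$ be the geometric genus of the curve $f_i=0$. Our main result, Theorem~\ref{thm:main}, is a bijection
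\begin{equation}\label{eq:main}
\sH(f)/U(d)\;\longleftrightarrow\;\Bigl(\prod_i U(m_i)^{g_i}\times\prod_{P}J_P\Bigr)\Big/\prod_i U(m_i).
\end{equation}
Here $P$ runs over the non-real singular points of the reduced curve, one from each conjugate pair, and $J_P$ is an explicit non-empty set of modules over the local ring at $P$. No cohomological or positivity condition remains to be checked. In particular, the representation is unique up to equivalence exactly when all components are rational and all singular points of the reduced curve are real. For square-free $f$ we also obtain a necessary and sufficient condition for prescribing the Jordan forms of the non-real members of the pencil (Theorem~\ref{thm:jordan}).

In Section~\ref{sec:sym} we count the real symmetric representations of every square-free hyperbolic form. There are finitely many classes if and only if all non-real singularities are simple. In Section~\ref{sec:dim} we return to arbitrary $f$ and consider the binary form
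\begin{equation}\label{eq:disc}
D\;=\;\prod_i\disc_t(f_i)^{m_i^2}\prod_{i<j}\res_t(f_i,f_j)^{2m_im_j}.
\end{equation}
If $D$ has $2\nu$ non-real zeros, counted with multiplicity, then $\sH(f)$ is irreducible of dimension $\deg D+\nu$ (Theorem~\ref{thm:dim}).

The method is to work on one half of the curve, where every sheaf with a metric along the boundary yields a representation. Sections~\ref{sec:disc} and~\ref{sec:flat} prepare this. The idea of obtaining Hermitian pencils by factoring a positive matrix function is taken from Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}. Describing a sheaf by a bundle on the normalization and local submodules is a standard device. Counting self-dual sheaves by local type follows Piontkowski's treatment of complex curves \cite{Pio}.

\section{Hyperbolic curves over the unit disc}\label{sec:disc}

We first choose coordinates in which the real points of the curve lie over the unit circle. Throughout, $f=f_1^{m_1}\cdots f_r^{m_r}$ is hyperbolic, and the $f_i$ are distinct, irreducible over $\C$, and monic in $t$ of degree $d_i$. Their roots are real for real $x,y$, so they are real and hyperbolic. Put $h=f_1\cdots f_r$.

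We use the affine chart $x-iy=1$ with coordinates $t$ and $w=x+iy$, and write $f(t,w)$, $h(t,w)$, $D(w)$ for the dehomogenized forms. With $X=(A+iB)/2$, equation \eqref{eq:rep} becomes
\[
f(t,w)=\det\bigl(tI-M(w)\bigr),\qquad M(w)=X+wX^*.
\]
We regard $\sH(f)$ as the set of these matrices $X$ and call $M$ the \textbf{pencil} of $X$. The matrices $A,B$ are real symmetric if and only if $X=X^T$.

Let $\D$ be the open unit disc and $\T$ its boundary. Complex conjugation acts on the line $\P^1$ with coordinates $(x:y)$ by $w\mapsto1/\bar w$. Hyperbolicity says that all points of the curve over $\T$ are real. Explicitly, for $w\in\T$ every root $\tau$ of $f(\,\cdot\,,w)$ satisfies $\tau=w\bar\tau$. Of two conjugate non-real points of the curve, exactly one lies over $\D$. The word \emph{near} will mean \emph{in some open neighborhood of}.

\begin{Lemma}\label{lem:pencil}
Let $M$ be a holomorphic matrix function near $\cD$ with characteristic polynomial $f$. If $M(w)$ is normal for all $w\in\T$, then $M(0)\in\sH(f)$ and $M$ is the pencil of $M(0)$.
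\end{Lemma}

\begin{proof}
The condition on the eigenvalues gives $M=wM^*$ on $\T$. For the Taylor coefficients this reads $\sum_{k\ge0}M_kw^k=\sum_{k\ge0}M_k^*w^{1-k}$. Hence $M_1=M_0^*$ and $M_k=0$ for $k\ge2$.
\end{proof}

\begin{Def}
A \textbf{model} of $f$ on an open subset of $\C$ is a holomorphic matrix function $T$ with $\det(tI-T(w))=f(t,w)$ and $h(T(w),w)=0$. Two models are \textbf{holomorphically similar} if they are conjugate under an invertible holomorphic matrix function.
\end{Def}

Let $\tau_a(w)$ denote the roots of $h(\,\cdot\,,w)$, and put $m(a)=m_i$ if $\tau_a$ is a root of $f_i$. Then $D=\pm\prod_{a\ne b}(\tau_a-\tau_b)^{m(a)m(b)}$. Where $D\neq0$, a model $T$ is diagonalizable, with spectral projections
\begin{equation}\label{eq:proj}
\Pi_a(T)=\prod_{b\ne a}\frac{T-\tau_bI}{\tau_a-\tau_b}.
\end{equation}
At the real points a representation has no local freedom. This is essentially Rellich's theorem; compare \cite{KV}.

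\begin{Lemma}\label{lem:rellich}
Let $w_0\in\T$. The roots $\tau_a$ are holomorphic near $w_0$. The pencil $M$ of any $X\in\sH(f)$ is a model, and the $\Pi_a(M)$ are holomorphic near $w_0$ and are orthogonal projections on $\T$. In particular, $M$ is holomorphically similar near $w_0$ to the diagonal matrix in which each $\tau_a$ occurs $m(a)$ times.
\end{Lemma}

\begin{proof}
Put $w=e^{2i\theta}$. All branches of the Puiseux series of $e^{-i\theta}\tau_a$ are real for real $\theta$. A first term $c(\theta-\theta_0)^\alpha$ with $\alpha\notin\Z$ could not be real on both sides of $\theta_0$, so $\tau_a$ is holomorphic. Since $M$ is normal on $\T$, we have $h(M)=0$ on $\T$ and hence everywhere. The meromorphic function $\Pi_a(M)$ is an orthogonal projection at the points of $\T$ where $D\ne0$. It is therefore bounded on $\T$ and has no pole at $w_0$.
\end{proof}

Let $C\subset\C^2$ be the curve $h=0$, let $\wt C$ be its normalization, and let $\pi\colon\wt C\to\C$ be the coordinate $w$. By the lemma, $\pi$ is unramified over $\T$. Thus
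\[
\Sigma=\pi^{-1}(\cD)=\Sigma_1\sqcup\dots\sqcup\Sigma_r
\]
is a compact surface with real-analytic boundary, where $\Sigma_i$ belongs to $f_i$. Conjugation fixes the boundary pointwise, so the compact Riemann surface of $f_i$ is the double of $\Sigma_i$. It follows that $\Sigma_i$ is connected and has Euler characteristic $1-g_i$. Its fundamental group is therefore free of rank $g_i$.

\section{Flat metrics and Hermitian pencils}\label{sec:flat}

The analytic input for our construction is the following factorization theorem.

\begin{Thm}[Wiener--Masani \cite{WM}]\label{thm:WM}
Let $H$ be a measurable Hermitian matrix function on $\T$ with $\varepsilon I\le H\le\varepsilon^{-1}I$ for some $\varepsilon>0$. Then $H=S^*S$ almost everywhere on $\T$, where $S$ and $S^{-1}$ are bounded and holomorphic in $\D$. The function $S$ is unique up to a constant unitary factor on the left.
\end{Thm}

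A Hermitian metric on a holomorphic vector bundle is \textbf{flat} if it has local holomorphic orthonormal frames. The transition matrices between such frames are holomorphic and unitary, hence locally constant. Bundles with a flat metric thus correspond to unitary representations of the fundamental group. The next fact is known \cite{AD,Don}; we recall how it follows from Theorem~\ref{thm:WM}.

\begin{Prop}\label{prop:flat}
Let $\Omega$ be $\cD$ or one of the $\Sigma_i$, and let $E$ be a holomorphic vector bundle near $\Omega$. Every real-analytic Hermitian metric on $E|_{\partial\Omega}$ extends uniquely to a flat metric near $\Omega$.
\end{Prop}

\begin{proof}
Given two flat extensions, write the identity map of $E$ as a matrix $\phi$ with respect to holomorphic orthonormal frames for the two metrics. The operator norms $\|\phi\|$ and $\|\phi^{-1}\|$ are well defined, subharmonic, and equal to $1$ on $\partial\Omega$. Both are then at most $1$ on $\Omega$. So $\phi$ is unitary and the metrics agree.

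For existence we trivialize $E$, as is possible on any non-compact Riemann surface. The metric becomes a matrix function $H$ on $\partial\Omega$. The universal covering of $\Omega$ is a holomorphic map $\kappa\colon\cD\setminus\Lambda\to\Omega$, where the limit set $\Lambda\subset\T$ is closed and has measure zero. Factor $H\circ\kappa=S^*S$ by Theorem~\ref{thm:WM}. By uniqueness, a deck transformation multiplies $S$ on the left by a unitary matrix. Hence $S^*S$ descends to a flat metric on the interior of $\Omega$. Near a point of $\T\setminus\Lambda$, the function $H\circ\kappa$ has a holomorphic extension $\widehat H$. The bounded holomorphic function $(S(1/\bar\zeta)^*)^{-1}\widehat H(\zeta)$, defined outside the disc, has the same boundary values as $S$. So $S$ continues holomorphically and invertibly across $\T\setminus\Lambda$.
\end{proof}

\begin{Cor}\label{cor:factor}
Let $H$ be a positive definite real-analytic matrix function on $\T$.
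\begin{enumerate}
\item[(a)] There is an invertible holomorphic $S$ near $\cD$ with $S^*S=H$ on $\T$, unique up to a constant unitary left factor. If $S_H$ is the choice with $S_H(0)$ positive definite, then $S_H(0)$ depends continuously on $H$ in the supremum norm.
\item[(b)] Let $T$ be a model near $\cD$ such that $T(w)$ has an $H(w)$-orthonormal eigenbasis for every $w\in\T$. Then $S_HTS_H^{-1}$ is the pencil of an element $X(T,H)$ of $\sH(f)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Existence and uniqueness in (a) are Proposition~\ref{prop:flat} for the disc, and (b) follows from Lemma~\ref{lem:pencil}. Suppose $H_n\to H$ and put $U_n=S_{H_n}S_H^{-1}$. Then $U_n^*U_n\to I$ uniformly on $\T$. The maximum principle for $U_n$ and $U_n^{-1}$ shows that the sequence $U_n(0)$ is bounded and that each accumulation point $U$ is unitary. As $US_H(0)$ is positive semidefinite, $U=I$.
\end{proof}

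\section{Constructing all Hermitian representations}\label{sec:main}

We now describe the local data and prove the classification. Let $Z$ be the set of singular points of $C$ over $\D$. For $P\in C$, let $R_P$ be the analytic local ring of $C$. Its normalization is $\wt R_P=\prod_q\sO_{\wt C,q}$, where $q$ runs over the points of $\wt C$ above $P$. Put $m(q)=m_i$ if $q$ belongs to $f_i$.

\begin{Def}
A \textbf{lattice} at $P$ is a finitely generated torsion-free $R_P$-module of rank $m(q)$ on each branch $q$. Let $V_P=\bigoplus_q\sO_{\wt C,q}^{\,m(q)}$, and let
\[
J_P=\bigl\{R_P\text{-submodules }L\subset V_P\ :\ \wt R_PL=V_P\bigr\}.
\]
\end{Def}

Every lattice $L$ is isomorphic to an element of $J_P$, because $\wt R_PL\cong V_P$. Every element of $J_P$ contains $\mathfrak cV_P$, where $\mathfrak c$ is the conductor of $R_P$. So $J_P$ is a set of subspaces of the finite-dimensional space $V_P/\mathfrak cV_P$. At a smooth point, $J_P=\{V_P\}$.

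A model $T$ near $w_0$ makes the space $\sO_{w_0}^d$ of germs into a module over the ring $\sO_{w_0}[t]/(h)=\prod_PR_P$, where $P$ runs over the points above $w_0$. This module is a direct sum of lattices, the \textbf{lattices of $T$}. Two models are holomorphically similar near $w_0$ if and only if their lattices are isomorphic.

The group $K=\prod_iU(m_i)$ acts on $V_P$ by constant matrices, and hence on $J_P$. It acts on $\prod_iU(m_i)^{g_i}$ by simultaneous conjugation.

\begin{Thm}\label{thm:main}
For every hyperbolic form $f$, the equivalence classes of representations of $f$ are in bijection with the $K$-orbits on
\[
\prod_{i=1}^rU(m_i)^{g_i}\times\prod_{P\in Z}J_P.
\]
The lattice of the pencil at $P\in Z$ is isomorphic to the component in $J_P$.
\end{Thm}

We begin with a geometric description of the orbits. Call $(E,L)$ a \textbf{datum} if $E$ is a bundle with a flat metric near $\Sigma$, of rank $m_i$ on $\Sigma_i$, and $L$ consists of $R_P$-submodules
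\[
L_P\subset E_P:=\bigoplus_{q\text{ above }P}E_q\quad\text{with}\quad\wt R_PL_P=E_P\qquad(P\in Z).
\]
Here $E_q$ is the module of germs of sections. On each $\Sigma_i$ fix a base point, free generators of the fundamental group, and a path from the base point to each point above $Z$. Orthonormal bases of the fibers at the base points turn $E$ into an element of $\prod_iU(m_i)^{g_i}$. By continuation along the paths, they also identify $E_P$ with $V_P$. A change of bases is the action of $K$. Hence the orbits in the theorem are the isomorphism classes of data.

\begin{Constr}\label{constr}
The input is a datum $(E,L)$.
\begin{itemize}
\item Let $\sF\subset\pi_*E$ be the sheaf of sections whose germ at each $P\in Z$ lies in $L_P$. It has finite colength in $\pi_*E$, so it is a vector bundle of rank $d$ near $\cD$. It is stable under multiplication by $t$.
\item The fiber of $\sF$ at $w\in\T$ is the direct sum of the fibers of $E$ above $w$. Give it the orthogonal sum metric.
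\item By Proposition~\ref{prop:flat}, choose a holomorphic frame of $\sF$ near $\cD$ that is orthonormal along $\T$. It is unique up to $U(d)$.
\item The output is the matrix $M$ of multiplication by $t$ in this frame.
\end{itemize}
\end{Constr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output $M$ has characteristic polynomial $\prod f_i^{m_i}=f$. It is normal on $\T$, because $t$ acts by a scalar on each of the orthogonal summands. By Lemma~\ref{lem:pencil}, it is the pencil of a representation. The class of this representation depends only on the isomorphism class of the datum.

To construct the inverse map, take $X\in\sH(f)$ with pencil $M$. Let $t$ act on $\sF=\sO^d$ by $M$. The sections of $\pi_*\sO_{\wt C}$ are polynomials in $t$ with meromorphic coefficients, taken modulo $h$, so they act on meromorphic vector functions. The module $(\pi_*\sO_{\wt C})\sF$ is coherent and torsion-free. It therefore equals $\pi_*E$ for a vector bundle $E$ on $\wt C$, of rank $m_i$ on the $i$th component. For $P\in Z$, the lattice $L_P$ of $M$ is a submodule of $E_P$ that generates it over $\wt R_P$.

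Near a point of $\T$, the algebra $\pi_*\sO_{\wt C}$ is spanned by idempotents, which act as the $\Pi_a(M)$. These are holomorphic by Lemma~\ref{lem:rellich}, so $\pi_*E=\sF$ near $\T$. The fibers of $E$ on $\partial\Sigma$ are the subspaces $\im\Pi_a(M)\subset\C^d$, and they inherit a real-analytic metric. Its flat extension makes $(E,L)$ a datum. Equivalent representations give isomorphic data.

Apply Construction~\ref{constr} to this datum. The first step returns $\sF=\sO^d$. The second returns the standard metric, since the spaces $\im\Pi_a(M)$ are mutually orthogonal. So we may take the standard frame, and the output is $M$. Conversely, start from any datum $(E,L)$ and form $\sF$. The condition $\wt R_PL_P=E_P$ says that $(\pi_*\sO_{\wt C})\sF=\pi_*E$. Thus the output gives back the holomorphic bundle $E$, the submodules $L_P$ and the metric on $\partial\Sigma$. By the uniqueness in Proposition~\ref{prop:flat}, it gives back the flat metric.
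\end{proof}

The existence theorem of \cite{PV} is the statement that there is at least one orbit. Since the lattices can be chosen independently, we obtain the following stronger form.

\begin{Cor}\label{cor:local}
Let $T_1,\dots,T_s$ be models of $f$ near distinct points $w_1,\dots,w_s\in\D$. Then $f$ has a representation whose pencil is holomorphically similar to $T_j$ near $w_j$ for every $j$.\qed
\end{Cor}

\begin{Cor}
All representations of $f$ are equivalent if and only if $g_1=\dots=g_r=0$ and all singular points of the projective curve $h=0$ are real.
\end{Cor}

\begin{proof}
Under these conditions the set in Theorem~\ref{thm:main} is a point. If $g_i>0$, the determinant on a factor $U(m_i)$ is a non-constant invariant. Suppose $P\in Z$. The element $V_P$ of $J_P$ is fixed by $K$. A different element consists of the vectors in $V_P$ whose first coordinates, taken on all branches, form an element of $R_P\subsetneq\wt R_P$.
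\end{proof}

For square-free $f$, Corollary~\ref{cor:local} leads to an explicit answer to the inverse problem for Jordan forms. For a complex $d\times d$ matrix $Y$, let $\Delta_k(Y)\in\C[t]$ be the monic greatest common divisor of the minors of size $d-k$ of $tI-Y$, with $\Delta_d=1$. These polynomials determine $Y$ up to similarity. Note that every non-real member of a pencil is a multiple of $M(w)$ or $M(w)^*$ with $w\in\D$.

\begin{Thm}\label{thm:jordan}
Let $f$ be square-free, let $w_1,\dots,w_s\in\D$ be distinct, and let $Y_j$ be a complex matrix with characteristic polynomial $f(t,w_j)$. There is a representation of $f$ with $M(w_j)$ similar to $Y_j$ for all $j$ if and only if
\[
\Delta_k(Y_j)\ \text{ divides }\ \frac{\partial^kf}{\partial w^k}(t,w_j)\qquad\text{for all $j$ and all $1\le k<d$.}
\]
\end{Thm}

Such conditions are familiar from the local perturbation theory of matrices; see \cite{Lid,Yun}. The theorem says that no further obstruction arises for Hermitian pencils.

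\begin{proof}
Fix $j$ and put $u=w-w_j$. The coefficient of $u^k$ in $\det(tI-M(w_j)-uX^*)$ is a linear combination of minors of size $d-k$ of $tI-M(w_j)$. This proves necessity.

For sufficiency, let $e_1,\dots,e_d$ be the invariant factors of $Y_j$, ordered so that $\Delta_k=e_{k+1}\cdots e_d$. By hypothesis, $f=\Delta_0+\sum_{k=1}^du^kc_k\Delta_k$ with $c_k\in\C[t]$. Expansion along the first row shows that
\[
\Phi=\begin{pmatrix}
e_1+uc_1&uc_2&\cdots&uc_d\\
-u&e_2&&\\
&\ddots&\ddots&\\
&&-u&e_d
\end{pmatrix}
\]
has determinant $f$. The cokernel $F$ of $\Phi$ over $\C[t,u]$ is killed by $f$, so it is finitely generated over $\C[u]$. It has no torsion over $\C[u]$. Indeed, if $(u-\alpha)v=\Phi v'$, then $v'$ vanishes at $u=\alpha$ because $\det\Phi|_{u=\alpha}\ne0$, and so $v\in\im\Phi$. Hence $F$ is free over $\C[u]$.

Let $T$ be the matrix of $t$ on $F$. Since $F/uF=\bigoplus_k\C[t]/(e_k)$, the matrix $T(w_j)$ is similar to $Y_j$. Both $\Phi$ and $tI-T$ present $F$, so their determinants generate the same ideal, and $\det(tI-T)=f$. As $h=f$, the Cayley--Hamilton theorem shows that $T$ is a model. Now apply Corollary~\ref{cor:local}.
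\end{proof}

The criterion fails for $f=t^2$, whose only representation is $X=0$. For forms with repeated factors, Corollary~\ref{cor:local} reduces the problem of Jordan forms to a question about lattices, which we do not solve here.

\begin{Example}
The quartic $t^4-4t^2(x^2+y^2)+(x^2-y^2)^2$ of \cite[Ex.~4.12]{PV} has two real nodes and no other singularities. Thus $g_1=1$ and $Z=\emptyset$, and its classes of representations are parametrized by $U(1)$.

The cubic $f=t(t^2-x^2-y^2)$ has rational components, and $Z$ consists of the node $P=(0,0)$ of $t(t^2-w)$. Here $J_P$ is the set of subspaces of $\C\oplus\C$ that surject onto both summands. These are the lines of slope $\lambda\in\C^*$ and the whole plane. So there is one class for each value of $|\lambda|$, and one more. The classes are represented by the matrices
\[
X=\begin{pmatrix}0&\cos\phi&0\\0&0&\sin\phi\\0&0&0\end{pmatrix},\qquad0\le\phi<\pi/2.
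\]
The value $\phi=\pi/2$ gives the same class as $\phi=0$, so the classes form a circle. In particular, the bijection \eqref{eq:main} need not be a homeomorphism.
\end{Example}

\section{Real symmetric representations}\label{sec:sym}

We now determine which lattices occur for real symmetric matrices, and how often. We use a theorem of Guralnick \cite{Gur} (see also \cite{Lei}): two holomorphic matrix functions on a non-compact connected Riemann surface that are holomorphically similar near each point are holomorphically similar on the whole surface. Together with Lemma~\ref{lem:rellich}, it gives the following for every hyperbolic $f$.

\begin{Lemma}\label{lem:oka}
If two representations of $f$ have isomorphic lattices at all points of $Z$, then their pencils are holomorphically similar near $\cD$.\qed
\end{Lemma}

For the rest of this section $f$ is square-free. The \textbf{dual} of a lattice $L_P$ is the module $\Hom_{R_P}(L_P,R_P)$. Since $R_P$ is Gorenstein, it is isomorphic to the dual of $L_P$ over $\sO_{w_0}$. So transposing a model dualizes its lattices.

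For a family $L=(L_P)_{P\in Z}$ of lattices, the rings $\End(L_P)$ lie between $R_P$ and $\wt R_P$. Let $C_L$ be the curve between $\wt C$ and $C$ that has these rings above $Z$ and is smooth elsewhere. Let $\Sigma_L$ be its part over $\cD$. Topologically, $\Sigma_L$ is obtained from $\Sigma$ by identifying those points above $P$ that belong to the same indecomposable summand of $L_P$. Write $b(L)$ for the first Betti number of $\Sigma_L$.

\begin{Thm}\label{thm:sym}
Let $f$ be square-free. There is a real symmetric representation with lattices $L$ if and only if every $L_P$ is isomorphic to its dual. In that case there are exactly $2^{b(L)}$ of them up to real orthogonal conjugation.
\end{Thm}

\begin{proof}
Necessity is clear. Suppose that the $L_P$ are self-dual. By Theorem~\ref{thm:main}, there is a Hermitian representation with lattices $L$; let $M$ be its pencil. Call an invertible holomorphic $G$ near $\cD$ a \emph{symmetrizer} if $GM=M^TG$. One exists by Lemma~\ref{lem:oka}. In an eigenbasis of $M(w)$ with $D(w)\neq0$, the bilinear form $G(w)$ is diagonal. Hence $G=G^T$.

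By Lemma~\ref{lem:rellich}, near each point of $\T$ there is a holomorphic matrix $V$ whose columns are eigenvectors of $M$ and which satisfies $V^TGV=I$. It is unique up to the order and signs of its columns. So $H=(VV^*)^{-1}$ is a well-defined real-analytic metric on $\T$. Let $S=S_H$. Then $SV$ is unitary on $\T$, and so is
\[
U=S^{-T}GS^{-1}=(SV)^{-T}(SV)^{-1}.
\]
As $U$ is holomorphic and invertible near $\cD$, it is constant by Corollary~\ref{cor:factor}(a). A symmetric unitary matrix has the form $W^TW$ with $W$ unitary. After replacing $S$ by $WS$, we have
\begin{equation}\label{eq:sym}
S^TS=G\ \text{ near }\cD,\qquad S^*S=H\ \text{ on }\T.
\end{equation}
These equations determine $S$ up to a real orthogonal left factor. By Corollary~\ref{cor:factor}(b), $SMS^{-1}$ is the pencil of a representation. It is symmetric because $GM=M^TG$. Thus each symmetrizer gives an orthogonal class of real symmetric representations with lattices $L$.

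Conversely, let $M'$ be the pencil of such a representation. By Lemma~\ref{lem:oka}, we can write $M'=SMS^{-1}$ near $\cD$. For any such $S$, the matrix $G=S^TS$ is a symmetrizer. For $w\in\T$, the matrix $M'(w)$ has a real orthonormal eigenbasis $Q$. Where $D(w)\ne0$ we may take $V=S^{-1}Q$, which gives $H=S^*S$. So \eqref{eq:sym} holds, and $G$ yields the class of $M'$.

Let $\sB$ be the ring of holomorphic matrix functions near $\cD$ that commute with $M$. The group $\sB^\times$ acts simply transitively on the symmetrizers by right multiplication. For a given class of $M'$, the matrix $S$ above is unique up to a real orthogonal left factor and a right factor $u\in\sB^\times$. The latter changes $G$ into $u^TGu=Gu^2$. Therefore the classes are in bijection with $\sB^\times/(\sB^\times)^2$.

Finally, $\sB$ is the ring of holomorphic functions near $\Sigma_L$ on $C_L$. For small $\varepsilon$, the neighborhoods $|w|<1+\varepsilon$ are Stein and deformation retract onto $\Sigma_L$. The exponential sequence gives $\sB^\times/\exp\sB\cong H^1(\Sigma_L,\Z)\cong\Z^{b(L)}$. Since $\exp\sB$ consists of squares, $\sB^\times/(\sB^\times)^2$ has $2^{b(L)}$ elements.
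\end{proof}

For example, suppose that $f$ is irreducible of geometric genus $g$ and that its non-real singularities are $\delta$ pairs of nodes. The lattices at a node are $R_P$ and $\wt R_P$, and both are self-dual. Each choice of $R_P$ raises $b(L)$ by one. So there are $2^g3^\delta$ real symmetric classes, whatever the real singularities are.

\begin{Cor}
A square-free hyperbolic form has finitely many classes of real symmetric representations if and only if all its non-real singularities are simple, that is, of type $A$, $D$ or $E$.
\end{Cor}

\begin{proof}
A simple singularity has only finitely many indecomposable torsion-free modules \cite{GK}, hence finitely many lattices up to isomorphism. Since $R_P$ is always self-dual, it remains to show that a non-simple singularity $R=R_P$ has infinitely many self-dual lattices. This is known \cite{Pio}; here is a short proof.

It suffices to find infinitely many Gorenstein rings between $R$ and its normalization. Such a ring is a self-dual lattice, and it is recovered from its isomorphism class as the endomorphism ring. Let $\mu$ be the multiplicity of $R$. In suitable local coordinates $u,v$, the ring $R=O[v]$ is free of rank $\mu$ over $O=\C\{u\}$, and either $\mu\ge4$, or $\mu=3$ and the equation of the curve lies in $(v,u^2)^3$; see \cite[II.8]{BHPV}.

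If $\mu=3$, then $\xi=v/u^2$ is integral over $O$. For all but finitely many $s\in\C$, the element $\alpha=\xi+s\xi^2$ generates $O[\xi]$. The rings $O[u\alpha]=O+Ou\alpha+u^2O[\xi]$ contain $R$ and are distinct. They are Gorenstein because they have one generator over $O$.

If $\mu\ge4$, put $\xi=v/u$ and $R'=O[\xi]$. Define
\[
\lambda_s\Bigl(\sum_{k<\mu}a_k\xi^k\Bigr)=a_{\mu-1}(0)+s\,a_{\mu-2}(0).
\]
The pairing $\lambda_s(ab)$ on $R'/uR'$ is non-degenerate for $s=0$, hence for all but finitely many $s$. The rings $R_s=\C+u\ker\lambda_s$ are distinct, and they contain $R$ because $1,\xi\in\ker\lambda_s$. For $a\in\ker\lambda_s$, the element $ua$ lies in the socle of $R_s/uR_s$ if and only if $\lambda_s(ab)=0$ for all $b\in\ker\lambda_s$. By non-degeneracy, this means $a\in\C+uR'$. So the socle is $(\C u+u^2R')/(\C u+u^2\ker\lambda_s)$. It is one-dimensional, and $R_s$ is Gorenstein.
\end{proof}

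Unlike the existence theorem, Theorem~\ref{thm:jordan} does not hold for real symmetric matrices.

\begin{Example}
For small $\varepsilon>0$, the form
\[
f=\prod_{j=1}^5\bigl(t^2-j(x^2+y^2)\bigr)+\varepsilon t^3\bigl((x+iy)^7+(x-iy)^7\bigr)
\]
has ten distinct real roots for all real $(x,y)\ne0$. We have $f(t,0)=t^3(t^7+\varepsilon)$ and $\partial_wf(t,0)=-15t^8$. By Theorem~\ref{thm:jordan}, some $X\in\sH(f)$ has nilpotent Jordan blocks of sizes $2$ and $1$.

Suppose that such an $X$ is symmetric. Since $\ker X\not\subset\im X=(\ker X)^\perp$, there is a basis $v_1,v_2$ of $\ker X$ with $v_1^Tv_1\ne0$. Take the Schur complement of the bilinear form $tI-M(w)$ with respect to a complement of $\ker X$. This gives a symmetric $2\times2$ matrix $\Phi$ over $\C\{t,w\}$ that vanishes at the origin, has $\partial_t\Phi_{11}(0)\ne0$, and has determinant $f$ up to a unit. Solve $\Phi_{11}(\tau(w),w)=0$ with $\tau(0)=0$. Then $f(\tau(w),w)$ is a unit times a square. But its order is $3$ if $\tau'(0)\neq0$, and $5$ otherwise. This is a contradiction.
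\end{Example}

\section{The variety of representations}\label{sec:dim}

We finish with the geometry of $\sH(f)$ for an arbitrary hyperbolic form $f$. Put
\[
h_k=\prod_{m_i\ge k}f_i,\qquad c=\sum_id_im_i^2,\qquad N=d^2-c=\deg D.
\]
Recall that $D$ has $2\nu$ non-real zeros. Where $D\ne0$, a model has invariant factors $h_1,h_2,\dots$ and a centralizer of dimension $c$.

\begin{Lemma}\label{lem:reg}
Let $T$ be a model near $w_0$. The centralizer of $T(w_0)$ has dimension at least $c$. Equality holds if and only if the invariant factors of $T(w_0)$ are the $h_k(t,w_0)$.
\end{Lemma}

\begin{proof}
The monic polynomial $h_{k+1}h_{k+2}\cdots$ divides all minors of size $d-k$ of $tI-T(w)$ where $D(w)\ne0$. By continuity, it does so at $w_0$. The claim now follows from the Frobenius formula $d+2\sum_{k\ge1}\deg\Delta_k(Y)$ for the dimension of the centralizer of a matrix $Y$.
\end{proof}

\begin{Def}
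In the case of equality, we call $T$ \textbf{regular at $w_0$}. A representation is \textbf{regular} if its pencil is regular at every point of $\D$.
\end{Def}

\begin{Thm}\label{thm:dim}
Let $f$ be any hyperbolic ternary form.
\begin{enumerate}
\item[(a)] There is a regular real symmetric representation of $f$.
\item[(b)] The regular representations form a connected real-analytic manifold of dimension $\deg D+\nu$.
\item[(c)] This manifold is open and dense in $\sH(f)$.
\end{enumerate}
In particular, $\sH(f)$ is an irreducible real algebraic set of dimension $\deg D+\nu$.
\end{Thm}

The last sentence follows from (b) and (c) by the identity theorem. For a smooth curve the dimension is $3\binom d2=(d^2-1)+g$, in agreement with the torus of classes.

\begin{proof}[Proof of Theorem~\ref{thm:dim}(a)]
Apply Theorem~\ref{thm:sym} to each $h_k$, taking the local rings as lattices. We obtain symmetric pencils whose values on $\D$ all have a cyclic vector. Their direct sum has invariant factors $h_k(t,w)$ at every $w\in\D$.
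\end{proof}

For (b) we first compute the space that will turn out to be the tangent space. Fix a regular representation and write its pencil homogeneously as $M=xA+yB$. Let $\sI$ be the image of the map of sheaves on $\P^1$
\[
\sO^{d\times d}\to\sO(1)^{d\times d},\qquad Y\mapsto[Y,M].
\]

\begin{Lemma}\label{lem:tangent}
The Hermitian pencils in $H^0(\P^1,\sI)$ form a real vector space $\Theta$ of dimension $N+\nu$.
\end{Lemma}

\begin{proof}
The sheaf $\sI$ is locally free of rank $N$. The commutator map is skew-adjoint for the trace form. Hence the saturation of $\sI$ is the annihilator of the kernel, twisted by $\sO(1)$. This is isomorphic to $\sI^\vee(1)$, so $\sI$ has colength $N-2\deg\sI$ in its saturation.

By regularity and conjugation, the map has rank $N$ at all non-real points, so these contribute nothing to the colength. By Lemma~\ref{lem:rellich}, a real point contributes the order of $D$ at that point. Thus $N-2\deg\sI=N-2\nu$. Since $\sI$ is globally generated, $h^0(\sI)=N+\deg\sI=N+\nu$. Finally, $H^0(\sI)$ is stable under taking adjoints of the two coefficient matrices, and $\Theta$ is the corresponding real form.
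\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(b)]
Regularity is an open condition, since only the finitely many zeros of $D$ matter. We show that $\sH(f)$ lies between two manifolds of dimension $\dim\Theta$ near $M$.

By Lemma~\ref{lem:rellich}, the pencil $M'$ of every representation satisfies $h(M')=0$, and the functions $\Pi_a(M')$ of \eqref{eq:proj} have no pole at the zeros of $D$ on $\T$. These are finitely many polynomial equations for $M'$. Let $\dot M$ be a Hermitian pencil killed by their differentials at $M$, and write $\Pi_a=\Pi_a(M)$. The first equation gives $\partial_th(\tau_a)\,\Pi_a\dot M\Pi_a=0$ for all $a$. Hence
\[
\dot M=[Y,M]\qquad\text{with}\qquad Y=\sum_{a\ne b}\frac{\Pi_a\dot M\Pi_b}{\tau_b-\tau_a}.
\]
So $\dot M$ is a section of the saturation of $\sI$, which agrees with $\sI$ away from the real zeros of $D$. At such a zero, the remaining equations say that the derivatives $[Y,\Pi_a]$ are holomorphic. Then so is $Y=\sum_a[Y,\Pi_a]\Pi_a$. Thus $\dot M\in\Theta$. By the implicit function theorem, $\sH(f)$ is contained near $M$ in an analytic manifold of dimension at most $\dim\Theta$.

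Conversely, on the affine $w$-line every element of $\Theta$ equals $[Y,M]$ for a matrix polynomial $Y$, of degree at most some fixed $n$. The identities $M=wM^*$ and $[Y,M]=w[Y,M]^*$ on $\T$ show that $Y+Y^*$ commutes with $M$ there. Consider the map $S\mapsto S^*S|_\T$ from matrix polynomials of degree at most $n$ to Hermitian trigonometric polynomials of degree at most $n$. Its differential $Y\mapsto Y+Y^*$ at $I$ is surjective. So the $S$ near $I$ for which $S^*S$ commutes with $M$ on $\T$ form an analytic manifold, and its tangent space contains our matrices $Y$. By Lemma~\ref{lem:pencil}, the map $S\mapsto SMS^{-1}$ sends this manifold to pencils of representations of $f$. Its differential is $Y\mapsto[Y,M]$. Hence $\sH(f)$ contains a manifold of dimension $\dim\Theta$ through $M$, and the two manifolds coincide near $M$.

For connectedness, let $M$ and $M'$ be the pencils of two regular representations. By Lemma~\ref{lem:reg}, they are similar at each point of $\D$. The solutions of $M'Y=YM$ have constant dimension $c$ there, so they form a holomorphic bundle. An invertible solution at a point therefore extends to a neighborhood, as in Wasow's criterion (see \cite{Lei}). Lemma~\ref{lem:oka} gives $M'=GMG^{-1}$ near $\cD$. On $\T$ the eigenspaces of $M$ are orthogonal for $I$ and for $G^*G$, and hence for $H_s=(1-s)I+sG^*G$, where $0\le s\le1$. By Corollary~\ref{cor:factor}, the matrices $X(M,H_s)$ form a path of regular representations from $M(0)$ to a unitary conjugate of $M'(0)$. Since $U(d)$ is connected, we are done.
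\end{proof}

For density we use the irreducibility of the compactified moduli space of vector bundles, in the following form.

\begin{Thm}[Rego \cite{Rego}]\label{thm:rego}
On an integral projective curve of arithmetic genus at least two that lies on a smooth surface, every stable torsion-free sheaf is a flat limit of vector bundles.
\end{Thm}

\begin{Lemma}\label{lem:approx}
Let $M$ be the pencil of a representation and let $w_0\in\D$. Near $w_0$, the pencil $M$ is a uniform limit of models that are regular at $w_0$.
\end{Lemma}

\begin{proof}
Suppose first that $f=f_1^{m_1}$. If $d_1\le3$, the curve $f_1=0$ has no non-real singular point. Then all lattices over $w_0$ are free, and $M$ is regular there. Let $d_1\ge4$. By passing to orthogonal summands, we may assume that $A$ and $B$ have no non-trivial common invariant subspace. The cokernel $\sG$ of $tI-xA-yB$ is a torsion-free sheaf on the projective curve $f_1=0$, and its direct image on $\P^1$ is $\sO^d$. The direct image of a subsheaf $\sG'$ has degree at most $0$, so $\chi(\sG')\le d_1\rank\sG'$. Equality forces this direct image to be a constant subspace that is invariant under $A$ and $B$. Hence $\sG$ is stable.

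By Theorem~\ref{thm:rego}, there is a flat family $\sG_s$ over a disc with $\sG_0=\sG$ and with $\sG_s$ locally free for $s\ne0$. Its direct image is a vector bundle. In a frame near $(w_0,0)$ extending the standard one, multiplication by $t$ gives a holomorphic family of models $T(w,s)$ with $T(w,0)=M(w)$. For $s\ne0$, the fiber at $w_0$ is a free module over $\C[t]/(f_1(t,w_0))$. So $T(\,\cdot\,,s)$ is regular at $w_0$.

In general, the kernels of $(f_1\cdots f_i)(M)$ filter $\sO_{w_0}^d$ with free quotients. So $M$ is holomorphically similar near $w_0$ to a block upper triangular matrix whose $i$th diagonal block is a model of $f_i^{m_i}$. By Corollary~\ref{cor:local} and the first case, we can approximate each diagonal block by a model $T_i$ that is regular at $w_0$. Any block triangular matrix with these diagonal blocks is a model of $f$, because the blocks are diagonalizable with disjoint spectra where $D\ne0$.

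Regularity at $w_0$ is a Zariski open condition on the values of the off-diagonal blocks at $w_0$. It is satisfied for some values, since the module $\bigoplus_k\C[t]/(h_k(t,w_0))$ has a filtration whose $i$th quotient is $\bigl(\C[t]/(f_i(t,w_0))\bigr)^{m_i}$, the module of $T_i(w_0)$. So it is achieved by adding arbitrarily small constants to the off-diagonal blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(c)]
Openness was noted above. Let the pencil $M$ of $X$ fail to be regular at $w_0\in\D$. We approximate $X$ by representations that are regular at $w_0$ and at all points of $\D$ where $M$ is regular. The claim then follows by induction on the number of non-regular points.

Choose a small closed disc $\Omega\subset\D$ around $w_0$ that contains no other zero of $D$. By Lemma~\ref{lem:approx}, there are models $M_n\to M$ near $\Omega$ that are regular at $w_0$. On an annulus around $\partial\Omega$, the functions
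\[
G_n=\sum_a\Pi_a(M)\,\Pi_a(M_n)
\]
are single-valued and holomorphic. They tend to $I$ uniformly and satisfy $G_nM_n=MG_n$. For large $n$, the inverse function theorem in the Wiener algebra of $\partial\Omega$ gives a factorization $G_n=(G_n^-)^{-1}G_n^+$. Here $G_n^+$ is holomorphic inside $\Omega$ and $G_n^-$ is holomorphic outside. Both are invertible and continuous up to $\partial\Omega$, and both tend to $I$ uniformly.

The functions $G_n^+M_n(G_n^+)^{-1}$ and $G_n^-M(G_n^-)^{-1}$ agree on $\partial\Omega$. They therefore glue to a model $T_n$ near $\cD$, and $T_n\to M$. On $\T$, this model has an orthonormal eigenbasis for the metric $H_n=(G_n^-(G_n^-)^*)^{-1}$, and $H_n\to I$. By Corollary~\ref{cor:factor}, the representations $X(T_n,H_n)$ converge to $X$. Their pencils are pointwise similar to $M_n$ on $\Omega$ and to $M$ on the rest of $\D$, as required.
\end{proof}

\end{document}
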